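\documentclass[reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\eps{\varepsilon}
\newcommand{\bp}[1]{^{\{#1\}}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\qnorm}[1]{\left\lvert\!\left\lvert\!\left\lvert #1
  \right\rvert\!\right\rvert\!\right\rvert}

\begin{document}

\title[Quantization of the Hall conductance]
{A short proof of the quantization of the Hall conductance
for ergodic Landau Hamiltonians}
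\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Hall conductance of a continuous ergodic
Landau Hamiltonian is an integer whenever the kernel of the Fermi projection
has a finite second moment. This contains the quantization theorem of
Germinet, Klein and Schenker, who assumed faster decay. We also recover their
theorem on continuity in the energy. The proof uses a cubic approximation to
the sign function, Taylor's formula in the Hilbert-Schmidt norm, and the mean
ergodic theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An electron in a disordered plane, subject to a uniform transverse magnetic
field, is modeled by an ergodic Landau Hamiltonian. The accepted explanation
of the integer quantum Hall effect, which goes back to Laughlin \cite{L}, is
that the Hall conductance of such a system is an integer, and does not change,
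as long as the states at the Fermi energy are localized. In the mathematical
statements, localization enters as decay of the Fermi projection.

On the lattice, Bellissard, van Elst and Schulz-Baldes \cite{BES} obtained
quantization from a finite second moment of the kernel of the Fermi
projection, by means of noncommutative geometry. On the continuum, Avron,
Seiler and Simon \cite{ASS1} treated Fermi energies in a spectral gap. They
identified the conductance, through Connes' area formula, with the index of a
pair of projections related by a flux insertion. Aizenman and Graf \cite{AG}
extended that method to the localized regime on the lattice.

Quantization inside the spectrum of continuous ergodic Landau Hamiltonians is
due to Germinet, Klein and Schenker \cite{GKS}. They discretize the position
operators, show that a flux insertion changes the Fermi projection by an
operator in the third Schatten class, prove that the resulting index is
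nonrandom, expand it in an absolutely convergent triple series, and sum the
series by Connes' formula. Their decay condition is stronger than that of
\cite{BES}, and they remark that the latter appears to call for the Dixmier
trace. The noncommutative approach was later carried over to the continuum by
Bourne and Rennie \cite{BR}, with the semifinite local index formula.

A second route, going back to Kitaev \cite[Appendix~C]{Ki}, replaces the
position operators by the characteristic functions of two half-planes. The
resulting trace is an integer by an index computation \cite{FSSWY}, or by two
identities for Fredholm determinants \cite{EF,LT}. To reach the theorem of
\cite{GKS} in this way one must also prove trace class estimates, show that
the trace does not depend on the position of the half-planes, and average over
that position to recover the Kubo formula (cf.\ \cite{EGS}).

In this article we work directly with the Kubo formula, and assume only the
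second moment condition of \cite{BES}. We take a $2\times2$ matrix function
$F$ on the plane, with $F=F^*=F^{-1}$, and compress its dilation $F(\eps x)$
to the range of the Fermi projection. An elementary inequality bounds the
distance from a certain cubic trace to the integers. A first order Taylor
expansion of $F$ then shows both that this trace converges to the Hall
conductance and that the bound converges to zero. There is no flux insertion,
area formula or determinant, and no invariance property of an index has to be
proved or quoted. All estimates on the Fermi projection are made in the
Hilbert-Schmidt norm.

The closest earlier work is that of Hastings and Loring \cite{HL1,HL2}. They
compress the coordinate functions of a sphere or a torus by the Fermi
projection of a finite lattice system with a spectral gap, and compare the
Bott index of the resulting almost commuting matrices with the Hall
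conductance. The idea of compressing a map into the sphere, and the use of the
polynomial $(3t-t^3)/2$, come from \cite[Section~3]{HL1}. Their error is
controlled by the dimension and by operator norms of commutators, which a
moment condition does not provide. What we add is a version of their
inequality in infinite dimensions with a Hilbert-Schmidt error
(Lemma~\ref{lemint}), and the observation that a second moment suffices to
pass to the limit in it (Lemma~\ref{lemlim}). The pairing of eigenvalues in
the proof of Lemma~\ref{lemint} is taken from \cite{ASS2}. A related
construction, the spectral localizer, has been used to compute Fredholm
indices in a mobility gap \cite{St}.

\section{Definitions and main results}\label{secdef}

Let $(\Omega,\P)$ be a probability space with an ergodic, measure preserving
action $\{\tau_a\}_{a\in\Z^2}$. Let $V_\omega$ be a measurable family of real
potentials with $\abs{V_\omega}\le M<\infty$ and
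$V_{\tau_a\omega}(x)=V_\omega(x-a)$. For $B>0$ and $\lambda\ge0$, the ergodic
Landau Hamiltonian on $\mathrm L^2(\R^2)$ is
\begin{equation}
H_{B,\lambda,\omega}=H_B+\lambda V_\omega,\qquad
H_B=\bigl(-i\nabla-\tfrac B2(x_2,-x_1)\bigr)^2 .
\end{equation}
Its Fermi projection at energy $E$ is
$P=P_\omega=\chi_{(-\infty,E]}(H_{B,\lambda,\omega})$, and $P^\perp=1-P$. We
write $X=(X_1,X_2)$ for the position operator, and $\chi_x$ for the
characteristic function of the unit square centered at $x\in\Z^2$. The
magnetic translations
$(U_a\psi)(x)=\mathrm e^{-i\frac B2(x_2a_1-x_1a_2)}\psi(x-a)$ satisfy
\begin{equation}\label{cov}
U_aP_\omega U_a^*=P_{\tau_a\omega},\qquad U_af(X)U_a^*=f(X-a),
\qquad a\in\Z^2 .
\end{equation}

For a random operator $S$ we put $\qnorm{S}_q=(\E\tr\abs{S}^q)^{1/q}$. The
integrated density of states is $N(B,\lambda,E)=\qnorm{P\chi_0}_2^2$, and the
Hall conductance is
\begin{equation}\label{sigma}
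\sigma_H(B,\lambda,E)=-2\pi i\,\E\tr\bigl\{\chi_0P
\bigl[[P,X_1],[P,X_2]\bigr]\chi_0\bigr\}.
\end{equation}
We say that it is defined if the operator in braces has finite
$\qnorm{\,\cdot\,}_1$ norm. (See \cite{BGKS} for the derivation of
\eqref{sigma} from linear response.)

With $p_x=\qnorm{\chi_xP\chi_0}_2$, the ``localization lengths'' of
\cite{BES} and \cite{GKS} are, respectively,
\begin{equation}
\xi(B,\lambda,E)=\Bigl(\sum_{x\in\Z^2}\abs{x}^2p_x^2\Bigr)^{1/2}
\quad\text{and}\quad
L_\beta(B,\lambda,E)=\sum_{x\in\Z^2}\abs{x}\,p_x^\beta,\quad \beta\in(0,1).
\end{equation}
As in \cite{GKS}, let $\Xi$ be the set of all parameters $(B,\lambda,E)$
except those with $\lambda=0$ and $E\in\sigma(H_B)$. A point of $\Xi$ belongs
to $\Xi_L$ if some $L_\beta$ is finite there, and to $\Xi_{L_+}$ if some
$L_\beta$ is bounded in a neighborhood of it. For fixed $(B,\lambda)$, we let
$\Xi_{L_+}\bp{B,\lambda}$ be the set of energies near which some
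$L_\beta(B,\lambda,\cdot)$ is bounded.

\begin{theorem}\label{thmmain}
If $\xi(B,\lambda,E)<\infty$, then $\sigma_H(B,\lambda,E)$ is defined, is an
integer, and satisfies
\begin{equation}\label{bound}
\abs{\sigma_H}\le2\pi\bigl(\xi+\sqrt N\bigr)^2 .
\end{equation}
\end{theorem}

A special case is \cite[Theorem~2.1]{GKS}.

\begin{corollary}\label{cormain}
The Hall conductance is defined and is an integer at every point of $\Xi_L$.
It is locally bounded on $\Xi_{L_+}$, and on $\Xi_{L_+}\bp{B,\lambda}$ for
every $(B,\lambda)$.
\end{corollary}

We also obtain \cite[Theorem~2.2]{GKS}.

\begin{theorem}\label{thmcont}
Fix $(B,\lambda)$ and suppose that $N(B,\lambda,\cdot)$ is continuous. Then
$\sigma_H(B,\lambda,\cdot)$ is continuous on $\Xi_{L_+}\bp{B,\lambda}$, and
hence constant on its connected components.
\end{theorem}

Section~\ref{sectech} recalls two standard facts. Theorem~\ref{thmmain} and
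Corollary~\ref{cormain} are proved in Section~\ref{secquant}, and
Theorem~\ref{thmcont} in Section~\ref{seccont}. Appendix~\ref{app} shows that
Theorem~\ref{thmmain} also covers the auxiliary decay conditions of
\cite[Theorem~4.1]{GKS}. We do not revisit the applications to delocalization
or to the Anderson-Landau Hamiltonian given in \cite{GKS}.

\section{Technicalities}\label{sectech}

\subsection{Fermi projections}
Each Landau level $(2n-1)B$ carries $B/2\pi$ states per unit area. Since
$(1+t)^{-2}$ is convex, it follows that
\[
\norm{\chi_x(H_B+1)^{-1}}_2^2=\frac B{2\pi}\sum_{n\ge1}\frac1{(1+(2n-1)B)^2}
\le\frac1{4\pi}\int_0^\infty\frac{\mathrm dt}{(1+t)^2}<1 .
\]
On $\Ran P$ we have $-\lambda M\le H_{B,\lambda,\omega}\le E$, so
\begin{equation}\label{kappa}
\norm{\chi_xP}_2\le\norm{(H_B+1)P}\le\kappa:=1+\abs{E}+2\lambda M .
\end{equation}
In particular $p_x\le\sqrt N\le\kappa$. Using $\abs{X}\le\abs{x}+1$ on the
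square centered at $x$, we get
\begin{equation}\label{compare}
\qnorm{\,\abs{X}P\chi_0}_2\le\xi+\sqrt N,\qquad
\xi\le\sum_{x}\abs{x}\,p_x\le\kappa^{1-\beta}L_\beta .
\end{equation}

\subsection{Ergodic averages}
We use the mean ergodic theorem in the following form: if $J\in C_c(\R^2)$ and
$s\in\mathrm L^1(\Omega)$, then
\begin{equation}\label{erg}
\lim_{\eps\downarrow0}\ \eps^2\sum_{a\in\Z^2}J(\eps a)\,s\circ\tau_{-a}
=\Bigl(\int_{\R^2}J\Bigr)\,\E s\qquad\text{in }\mathrm L^1(\Omega).
\end{equation}
For $s=1$ this is the convergence of Riemann sums. For $s=g-g\circ\tau_b$,
with $g\in\mathrm L^1$, it follows by shifting the summation index, since $J$
is uniformly continuous. These functions span a dense subspace of
$\mathrm L^1$, because a bounded function annihilating them is invariant with
mean zero, hence zero. As the averages are bounded operators on $\mathrm L^1$,
uniformly in $\eps\le1$, \eqref{erg} follows.

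\section{Existence and quantization of the Hall conductance}\label{secquant}

Throughout this section $\xi<\infty$. By \eqref{compare}, the operators
\begin{equation}\label{Y}
Y_j=P^\perp X_jP\chi_0,\quad j=1,2,\qquad\text{satisfy}\qquad
\qnorm{Y_1}_2^2+\qnorm{Y_2}_2^2\le\bigl(\xi+\sqrt N\bigr)^2 .
\end{equation}
By \eqref{cov} and \eqref{compare}, $[P,X_j]$ is almost surely defined on all
compactly supported functions. On these $\chi_0P[P,X_j]=\chi_0PX_jP^\perp$, so
this operator extends to $Y_j^*=Y_j^*P^\perp$. Moreover
$P^\perp[P,X_k]\chi_0=-Y_k$. Thus the operator in braces in \eqref{sigma} is
$Y_2^*Y_1-Y_1^*Y_2$. By the Cauchy-Schwarz inequality and \eqref{Y}, the Hall
conductance is defined and satisfies \eqref{bound}, and
\begin{equation}\label{marker}
\sigma_H=\E s,\qquad\text{where}\quad
s=2\pi i\tr(Y_1^*Y_2-Y_2^*Y_1)\in\mathrm L^1(\Omega).
\end{equation}

Integrality will follow from two lemmas. The first is deterministic.

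\begin{lemma}\label{lemint}
Let $P$ be an orthogonal projection and let $F,F_\infty$ be self-adjoint
unitaries on a Hilbert space. Suppose that $F_\infty$ commutes with $P$ and
that $P(F-F_\infty)P$ is trace class with trace zero. Then $C=P^\perp FP$ is
Hilbert-Schmidt, and
\begin{equation}\label{almost}
\dist\bigl(\tfrac14\tr C^*FC,\ \Z\bigr)\le\tfrac12\norm{PFC}_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
We work on $\Ran P$, where $A=PFP$ is a self-adjoint contraction. From $F^2=1$
we get $P^\perp FC=-CA$ and
\[
PFC=C^*C=1-A^2,\qquad C^*FC=-A(1-A^2).
\]
Since $A-F_\infty$ is trace class, so is $1-A^2=F_\infty^2-A^2$, and $C$ is
Hilbert-Schmidt. Let $S=\sgn A$, with $\sgn0=1$. For $\abs{t}\le1$,
\[
\abs{\sgn t-t-\tfrac12t(1-t^2)}=\tfrac12(1-\abs{t})^2(2+\abs{t})\le(1-t^2)^2 .
\]
By the functional calculus, $S-A$ is trace class and
\[
\abs{\tr(S-A)+\tfrac12\tr C^*FC}\le\tr(1-A^2)^2=\norm{PFC}_2^2 .
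\]

It remains to see that $\tr(S-A)$ is an even integer. By hypothesis it equals
$\tr T$, where $T=S-F_\infty$. The operator $T'=S+F_\infty$ satisfies
$TT'=-T'T$ and $T^2+T'^2=4$. Hence $T'$ maps $\Ker(T-t)$ injectively into
$\Ker(T+t)$ whenever $0<\abs{t}<2$. These eigenvalues therefore cancel in
pairs, and only the eigenvalues $\pm2$ contribute to $\tr T$.
\end{proof}

We now choose $F$. Fix a smooth function $\theta$ on $[0,\infty)$, equal to
$0$ near $0$ and to $\pi$ on $[1,\infty)$. In polar coordinates $(r,\phi)$ on
$\R^2$, set
\[
n=\bigl(\sin\theta(r)\cos\phi,\ \sin\theta(r)\sin\phi,\ \cos\theta(r)\bigr),
\qquad
F=\begin{pmatrix}n_3&n_1-in_2\\ n_1+in_2&-n_3\end{pmatrix}.
\]
The matrix $F$ is smooth, traceless, self-adjoint and unitary, and it equals
$F_\infty=\operatorname{diag}(-1,1)$ for $r\ge1$. The multiplication rule for
the Pauli matrices gives
\begin{equation}\label{pauli}
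\tr_{\C^2}\bigl((\partial_jF)F(\partial_kF)\bigr)
=2i\det(\partial_jn,n,\partial_kn)=-2i\,(k-j)\,J,\qquad j,k\in\{1,2\},
\end{equation}
where
\begin{equation}\label{J}
J=\det(n,\partial_1n,\partial_2n)=\frac{\theta'(r)\sin\theta(r)}{r},
\qquad \int_{\R^2}J=4\pi .
\end{equation}

Operators on $\mathrm L^2(\R^2)$ act componentwise on
$\mathrm L^2(\R^2;\C^2)$, where they commute with constant matrices. For
$0<\eps\le1$ let $F_\eps(x)=F(\eps x)$, regarded also as a multiplication
operator, and let $C_\eps=P^\perp F_\eps P$. Since $F_\eps-F_\infty$ is
bounded and compactly supported, $P(F_\eps-F_\infty)P$ is trace class by
\eqref{kappa}. Its two diagonal blocks are opposite, so its trace is zero.
Thus Lemma~\ref{lemint} applies to $F_\eps$. The second lemma gives the limits
of both sides of \eqref{almost}.

\begin{lemma}\label{lemlim}
As $\eps\downarrow0$,
\begin{equation}\label{limits}
\qnorm{PF_\eps C_\eps}_2\to0\qquad\text{and}\qquad
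\E\abs{\tfrac14\tr C_\eps^*F_\eps C_\eps+\sigma_H}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
We approximate $C_\eps\chi_a$ by linearizing $F_\eps$ at $a\in\Z^2$. Let
\[
Z_a=\sum_{j=1}^2(\partial_jF_\eps)(a)\,P^\perp(X_j-a_j)P\chi_a,\qquad
Z=\sum_aZ_a,\qquad Z'=\sum_aF_\eps(a)Z_a .
\]
Only the terms with $\abs{a}<1/\eps$ are nonzero. By \eqref{cov},
\begin{equation}\label{Za}
Z_a=\sum_{j=1}^2(\partial_jF_\eps)(a)\,U_aY_j(\tau_{-a}\omega)U_a^* .
\end{equation}
Below, $c$ denotes constants independent of $\eps$, $a$ and $x$. We use
repeatedly that $\qnorm{S}_2^2=\sum_a\qnorm{S\chi_a}_2^2$ for any $S$. For
instance, $\qnorm{Z_a}_2\le c\eps$ by \eqref{Za}, and so $\qnorm{Z}_2\le c$.
We claim that
\begin{equation}\label{claim}
\qnorm{C_\eps-Z}_2\to0\qquad\text{and}\qquad\qnorm{F_\eps Z-Z'}_2\to0 .
\end{equation}

Put $w_\eps(x)=\min\{1,\eps\abs{x}\}$. By dominated convergence,
$\qnorm{w_\eps S}_2\to0$ whenever $\qnorm{S}_2<\infty$. The first and second
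derivatives of $F$ are bounded, so the Taylor remainder
\[
R_a(x)=F_\eps(a+x)-F_\eps(a)-\sum_{j=1}^2x_j(\partial_jF_\eps)(a)
\]
satisfies $\norm{R_a(x)}\le c\eps\abs{x}w_\eps(x)$. For fixed $x$ it vanishes
unless $\abs{a}<1/\eps$ or $\abs{a+x}<1/\eps$, which leaves at most
$c\eps^{-2}$ values of $a$. Hence
$\sum_a\norm{R_a(x)}^2\le c\abs{x}^2w_\eps(x)^2$. Since
$P^\perp F_\eps(a)P=0$, we have $(C_\eps-Z)\chi_a=P^\perp R_a(X-a)P\chi_a$,
and \eqref{cov} gives
\[
\qnorm{C_\eps-Z}_2^2\le\sum_a\qnorm{R_a(X)P\chi_0}_2^2
\le c\qnorm{w_\eps\abs{X}P\chi_0}_2^2\to0 .
\]
Similarly, $\norm{F_\eps(a+x)-F_\eps(a)}\le cw_\eps(x)$ and \eqref{Za} give
\[
\qnorm{F_\eps Z-Z'}_2^2=\sum_{\abs{a}<1/\eps}\qnorm{(F_\eps-F_\eps(a))Z_a}_2^2
\le c\sum_{j=1}^2\qnorm{w_\eps Y_j}_2^2\to0 .
\]
This proves \eqref{claim}.

As $F_\eps$ is unitary, \eqref{claim} yields
$\qnorm{F_\eps C_\eps-Z'}_2\to0$. Since $PZ'=0$, the first limit in
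\eqref{limits} follows. By the Cauchy-Schwarz inequality we also get
$\E\abs{\tr C_\eps^*F_\eps C_\eps-\tr Z^*Z'}\to0$. Finally, by \eqref{Za},
\eqref{pauli} and \eqref{marker},
\[
\tr Z^*Z'=\sum_a\tr Z_a^*F_\eps(a)Z_a
=-\frac{\eps^2}{\pi}\sum_aJ(\eps a)\,s(\tau_{-a}\omega).
\]
By \eqref{erg} and \eqref{J}, this converges to $-4\sigma_H$ in
$\mathrm L^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain} and Corollary~\ref{cormain}]
Existence and the bound \eqref{bound} were shown above. Taking expectations in
\eqref{almost}, we find
\[
\dist(\sigma_H,\Z)\le\E\abs{\tfrac14\tr C_\eps^*F_\eps C_\eps+\sigma_H}
+\tfrac12\qnorm{PF_\eps C_\eps}_2^2 .
\]
The right side tends to zero by Lemma~\ref{lemlim}, so $\sigma_H\in\Z$. The
corollary follows because $\xi\le\kappa^{1-\beta}L_\beta$ and
$\sqrt N\le\kappa$, with $\kappa$ locally bounded in $(B,\lambda,E)$.
\end{proof}

\section{Continuity of the Hall conductance}\label{seccont}

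\begin{proof}[Proof of Theorem~\ref{thmcont}]
Let $I$ be a bounded open interval on which $L_\beta(B,\lambda,\cdot)$ is
bounded for some $\beta\in(0,1)$. In view of \eqref{marker} and
Theorem~\ref{thmmain}, it is enough to show that $Y_1$ and $Y_2$ are
continuous on $I$ in the norm $\qnorm{\,\cdot\,}_2$.

Take $E,E'\in I$, and mark the quantities at $E'$ with a prime. Up to sign,
$D=P'-P$ is a projection. Thus $\norm{D}\le1$ and, by \eqref{cov},
\[
\qnorm{D\chi_x}_2=\delta:=\abs{N(B,\lambda,E')-N(B,\lambda,E)}^{1/2}
\qquad\text{for all }x\in\Z^2 .
\]
We write
\[
Y_j'-Y_j=\sum_{x\in\Z^2}
\bigl((1-P')X_j\chi_xD\chi_0-D\chi_xX_j\chi_xP\chi_0\bigr).
\]
Each of the two terms of the summand has $\qnorm{\,\cdot\,}_2$ norm at most
$(\abs{x}+1)\min\{\delta,p_x+p_x'\}$. Therefore
\[
\qnorm{Y_j'-Y_j}_2\le2\delta^{1-\beta}\sum_{x\in\Z^2}(\abs{x}+1)
\bigl(p_x^\beta+(p_x')^\beta\bigr).
\]
The sum is bounded uniformly in $E,E'\in I$, and $\delta\to0$ as $E'\to E$.
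\end{proof}

\appendix

\section{Auxiliary ``localization lengths''}\label{app}

In \cite[Theorem~4.1]{GKS} the decay of $P$ is measured by
\[
\ell_q=\sum_{x\in\Z^2}\max\{\abs{x},1\}\qnorm{\chi_xP\chi_0}_q .
\]
There the Hall conductance is shown to be defined if $\ell_q<\infty$ for some
$q\in[2,\infty)$, locally bounded where $\ell_q$ is, and an integer if
$q\in(2,3]$. By the next lemma, Theorem~\ref{thmmain} gives all three
conclusions for every $q\in[2,\infty)$.

\begin{lemma}
We have $\xi\le2\kappa\ell_q$ for all $q\in[2,\infty)$.
\end{lemma}

\begin{proof}
Let $b_y=(\E\norm{\chi_yP\chi_0}^2)^{1/2}$, so that
$b_y\le\qnorm{\chi_yP\chi_0}_q$. Set
\[
t(z,y)=\qnorm{\chi_{z+y}P\chi_yP\chi_0}_2=\qnorm{\chi_zP\chi_0P\chi_{-y}}_2,
\]
where the second equality is \eqref{cov}. By \eqref{kappa},
\[
\sum_zt(z,y)^2=\qnorm{P\chi_yP\chi_0}_2^2\le\kappa^2b_y^2,\qquad
\sum_yt(z,y)^2=\qnorm{\chi_zP\chi_0P}_2^2\le\kappa^2b_z^2 .
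\]
From $P=P^2$ we get $\abs{x}p_x\le\sum_{y+z=x}(\abs{y}+\abs{z})\,t(z,y)$.
Minkowski's inequality in $\ell^2(\Z^2)$ now gives
$\xi\le2\kappa\sum_y\abs{y}b_y\le2\kappa\ell_q$.
\end{proof}

\begin{thebibliography}{FSSWY}

\bibitem[AG]{AG} Aizenman, M., Graf, G.M.: Localization bounds for an electron
gas. J. Phys. A \textbf{31}, 6783--6806 (1998)

\bibitem[ASS1]{ASS1} Avron, J., Seiler, R., Simon, B.: Charge deficiency,
charge transport and comparison of dimensions. Comm. Math. Phys. \textbf{159},
399--422 (1994)

\bibitem[ASS2]{ASS2} Avron, J., Seiler, R., Simon, B.: The index of a pair of
projections. J. Funct. Anal. \textbf{120}, 220--237 (1994)

\bibitem[BES]{BES} Bellissard, J., van Elst, A., Schulz-Baldes, H.: The
noncommutative geometry of the quantum Hall effect. J. Math. Phys.
\textbf{35}, 5373--5451 (1994)

\bibitem[BGKS]{BGKS} Bouclet, J.M., Germinet, F., Klein, A., Schenker, J.H.:
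Linear response theory for magnetic Schr\"odinger operators in disordered
media. J. Funct. Anal. \textbf{226}, 301--372 (2005)

\bibitem[BR]{BR} Bourne, C., Rennie, A.: Chern numbers, localisation and the
bulk-edge correspondence for continuous models of topological phases.
arXiv:1611.06016

\bibitem[EF]{EF} Elgart, A., Fraas, M.: On Kitaev's determinant formula.
arXiv:2110.00599

\bibitem[EGS]{EGS} Elgart, A., Graf, G.M., Schenker, J.H.: Equality of the
bulk and edge Hall conductances in a mobility gap. Comm. Math. Phys.
\textbf{259}, 185--221 (2005)

\bibitem[FSSWY]{FSSWY} Fonseca, E., Shapiro, J., Sheta, A., Wang, A.,
Yamakawa, K.: Two-dimensional time-reversal-invariant topological insulators
via Fredholm theory. arXiv:1908.00910

\bibitem[GKS]{GKS} Germinet, F., Klein, A., Schenker, J.H.: Quantization of
the Hall conductance and delocalization in ergodic Landau Hamiltonians. Rev.
Math. Phys. \textbf{21}, 1045--1080 (2009). arXiv:0812.0392

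\bibitem[HL1]{HL1} Hastings, M.B., Loring, T.A.: Almost commuting matrices,
localized Wannier functions, and the quantum Hall effect. arXiv:0910.5490

\bibitem[HL2]{HL2} Hastings, M.B., Loring, T.A.: Topological insulators and
$C^*$-algebras: theory and numerical practice. arXiv:1012.1019

\bibitem[Ki]{Ki} Kitaev, A.: Anyons in an exactly solved model and beyond.
Ann. Physics \textbf{321}, 2--111 (2006)

\bibitem[L]{L} Laughlin, R.B.: Quantized Hall conductivity in two dimensions.
Phys. Rev. B \textbf{23}, 5632--5633 (1981)

\bibitem[LT]{LT} Ludewig, M., Thiang, G.C.: Quantization of conductance and
the coarse cohomology of partitions. arXiv:2308.02819

\bibitem[St]{St} Stoiber, T.: A spectral localizer approach to strong
topological invariants in the mobility gap regime. arXiv:2410.22214

\end{thebibliography}

\end{document}
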